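\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{A Parameterized Approximation Scheme for\\ Strongly Connected Steiner Subgraph on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Strongly Connected Steiner Subgraph} (SCSS) problem we are given an edge-weighted digraph with $n$ vertices and $p$ terminals, and we seek a cheapest subgraph in which all terminals can reach one another. The problem is W[1]-hard parameterized by $p$, even on planar graphs. The best ratio known in FPT time has been $2$, obtained by buying an in-tree and an out-tree separately. We show the following for every $\eps>0$:
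\begin{itemize}
\item SCSS on planar digraphs has a $(1+\eps)$-approximation in time $2^{O(p\log p)}\cdot n^{g(\eps)}$. More generally, on an arbitrary digraph the algorithm comes within a factor $1+\eps$ of the best planar solution.
\item In a graph consisting of a path and two pages of non-crossing weighted chords, deleting an $\eps$ fraction of the chord weight reduces the treewidth to a constant depending only on $\eps$. No edge of the path is deleted.
\end{itemize}
The second result is the main tool for the first. It takes the place of contraction decompositions, which are not available for directed connectivity.
\end{abstract}

\section{Introduction}

The \textsc{Steiner Tree} problem asks for a cheapest subgraph connecting $p$ given terminals. It is NP-hard, but it is fixed-parameter tractable (FPT) in $p$~\cite{DW}, and it has a polynomial-time approximation scheme on planar graphs~\cite{BKM}. The FPT algorithm also solves \textsc{Directed Steiner Tree}, where a root must reach every terminal. Asking for connections in both directions gives a much harder problem.

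\begin{center}
\framebox{\begin{minipage}{5.9in}
\textbf{\textsc{Strongly Connected Steiner Subgraph} (SCSS)}\\
\emph{Input}: A digraph $G=(V,E)$ on $n$ vertices, weights $\omega:E\to\mathbb R^{\ge0}$, and terminals $T=\{t_1,\dots,t_p\}\subseteq V$.\\
\emph{Question}: Find a subgraph of minimum weight that contains a $t_i\leadsto t_j$ path for all $i,j\in[p]$.
\end{minipage}}
\end{center}

Feldman and Ruhl~\cite{FR} solved SCSS in time $n^{O(p)}$. Chitnis, Esfandiari, Hajiaghayi, Khandekar, Kortsarz and Seddighin~\cite{CEHKKS} studied a two-terminal version with demands. Their algorithm rests on \emph{reverse-compatibility}: two paths running in opposite directions may be assumed to visit their common subpaths in opposite orders. On planar digraphs, Chitnis, Feldmann, Hajiaghayi and Marx~\cite{CFHM} lowered the exponent of $n$ for SCSS to $O(\sqrt p)$, and proved that the problem remains W[1]-hard. In polynomial time, SCSS has a $p^{\eps}$-approximation in general~\cite{Cha}, and an $O(\log p)$-approximation on planar digraphs by the work of Friggstad and Mousavi~\cite{FM}.

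It is therefore natural to combine approximation with FPT running time. Chitnis, Hajiaghayi and Kortsarz~\cite{CHK} observed that an optimal out-tree and an optimal in-tree together form a $2$-approximation. Chitnis, Feldmann and Manurangsi~\cite{CFM} proved a matching lower bound for general digraphs under Gap-ETH.\footnote{Recent preprints refute ETH; see~\cite{KKN} and the references there. Our results use no such hypothesis.} They also gave a parameterized approximation scheme for \textsc{Directed Steiner Network} in \emph{bidirected} graphs, measured against the best planar solution. In a bidirected graph every edge can be reversed at no extra weight. Chitnis and Feldmann~\cite{CF} then considered $\text{SCSS}_{\textsc{Planar}}$, where the digraph is arbitrary and the output is compared with the best planar solution, and proved lower bounds on the running time of approximation schemes for it. To our knowledge, no FPT algorithm with ratio below $2$ was known for this problem, even on planar inputs.

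\subsection{Our Results and Techniques}

We show that planarity brings the ratio down from $2$ to $1+\eps$.

\begin{theorem}\label{thm:main}
For every $0<\eps\le1/2$ there is a deterministic algorithm with running time $2^{O(p\log p)}\cdot n^{g(\eps)}$ that, given an instance of SCSS, returns a solution of weight at most $(1+\eps)\,\omega(O)$ for every planar solution $O$. Here $g(\eps)=2^{2^{O(\eps^{-1}\log\eps^{-1})}}$. In particular, the algorithm is a $(1+\eps)$-approximation on planar digraphs.
\end{theorem}

Unless $\mathrm{FPT}=\mathrm{W}[1]$, the error cannot be removed~\cite{CFHM}. Under the same assumption, the exponent in this general statement cannot be made independent of $\eps$, because $\text{SCSS}_{\textsc{Planar}}$ is W[1]-hard parameterized by $p$ plus the solution size~\cite{CF}.

Approximation schemes for undirected planar connectivity problems buy a light set of edges and contract it, which leaves a graph of bounded treewidth~\cite{Klein,BKM}. A directed edge cannot be contracted after it is bought. We instead pay a second time for a light part of the optimum, and use the extra copies to unfold the optimum into a digraph of bounded treewidth. Paying for copies goes back to Borchers and Du~\cite{BD} and is also the approach of~\cite{CFM}. The new difficulty is that a long directed path cannot be broken at all. This leads to a problem about graphs with an undeletable Hamiltonian path.

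A \emph{two-page graph} consists of a path, called the \emph{line}, whose vertices we call \emph{points}, and a matching of \emph{chords} on the points. Each chord lies on the top or the bottom \emph{page}, and chords on the same page do not cross. A \emph{ribbon} is a nonempty set consisting of all chords of one page that join two given disjoint intervals of the line.

\begin{theorem}\label{thm:pages}
For every $0<\eps\le1/2$ there is $h=2^{2^{O(\eps^{-1}\log\eps^{-1})}}$ with the following property. Consider a two-page graph with nonnegative chord weights $\lambda$ of total $W$. Suppose that for every ribbon at most four of its chords are designated as its \emph{pins}. Then there are pairwise disjoint ribbons of total weight at most $\eps W$ such that deleting from each of them all chords except its pins leaves a graph of treewidth at most $h$.
\end{theorem}

If edges of the line could be deleted too and there were no pins, this would follow from Baker's layering~\cite{Baker}; see also Dvo\v{r}\'ak's notion of fractional fragility~\cite{Dvo}. Our proof has two steps. The first deletes a light set of chords that meets every large grid whose rows are intervals of the line. The second splits the graph recursively along separators of constant size, and charges each split to chords that are never charged again.

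Section~\ref{sec:alg} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:pages}, and Section~\ref{sec:pages} proves Theorem~\ref{thm:pages}.

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$, and $\dist$ for the directed distance in $G$. The subpath of $P$ from $x$ to $y$ is $P[x,y]$. Planarity and treewidth of a digraph refer to its underlying undirected graph. We use the Lipton--Tarjan theorem~\cite{LT}: the vertices of an $N$-vertex planar graph can be partitioned into $A,B,C$ with $|A|,|B|\le2N/3$, $|C|\le\sqrt{8N}$, and no edge between $A$ and $B$.

\section{A $(1+\eps)$-Approximation for SCSS}\label{sec:alg}

Section~\ref{sec:ladders} decomposes a planar solution into reverse-compatible pieces. Section~\ref{sec:blue} defines blueprints and gives an algorithm that competes with every blueprint of small width. Section~\ref{sec:red} turns the decomposition into such a blueprint.

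\subsection{Structure of a Planar Solution}\label{sec:ladders}

Fix a planar solution $O$ and a drawing of it. By passing to the strong component containing $T$, we assume that $O$ is strongly connected.

\begin{definition}[ladder]
Let $S\subseteq O$ and let $t\notin V(S)$ be a terminal. A \emph{ladder} from $S$ to $t$ consists of:
\begin{itemize}
\item a path $P$, the \emph{rail}, from some $u\in V(S)$ to $t$, meeting $S$ only in $u$;
\item disjoint subpaths $P[a_1,b_1],\dots,P[a_m,b_m]$ of $P-u$, in this order, with $a_m=b_m=t$;
\item for $1\le i<m$, a path $R_i$ from $b_{i+1}$ to $a_i$, called a \emph{return};
\item a path $R_0$, the \emph{exit}, from $b_1$ to some $v\in V(S)$.
\end{itemize}
The interiors of $R_0,\dots,R_{m-1}$ are disjoint from each other, from $P$ and from $S$.
\end{definition}

Thus $t$ gets back to $S$ along $R_{m-1},P[a_{m-1},b_{m-1}],\dots,R_1,P[a_1,b_1],R_0$. This path and $P$ are reverse-compatible in the sense of~\cite{CEHKKS}. The same structure underlies the flip moves of~\cite{FR}.

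\begin{lemma}\label{lem:ladders}
Starting from the single vertex $t_1$ and repeatedly adding a ladder from the current subgraph to a new terminal, one can build a subgraph of $O$ that contains $T$.
\end{lemma}
\begin{proof}
Let $S$ be the current subgraph and $t\notin V(S)$ a terminal. Take a path $P$ from $S$ to $t$ that meets $S$ only in its first vertex $u$. Take a path $Q$ from $t$ to $S$ that meets $S$ only in its last vertex $v$. Let $b_1$ be the last vertex of $Q$ on $P-u$.

Given $b_i$, let $a_i$ be the first vertex of $Q$ on $P[u,b_i]-u$. If $a_i=t$, stop. Otherwise let $b_{i+1}$ be the last vertex of $Q$ before $a_i$ that lies on $P-u$. Both $a_{i+1}$ and $b_{i+1}$ precede $a_i$ on $Q$, so they come after $b_i$ on $P$. The paths $R_i=Q[b_{i+1},a_i]$ and $R_0=Q[b_1,v]$ complete a ladder.
\end{proof}

Replace $O$ by this union of edge-disjoint ladders. If some $R_i$ is a single edge, subdivide it by a dummy copy of its tail, and give the first half weight $0$.

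The first edge of an exit is the \emph{link} of its ladder. The last edge of a return is a \emph{back edge}. Removing all links and back edges leaves a spanning tree $Y$ of $O$, which we root at $t_1$. We call the part of a rail, return or exit that lies in $Y$ a \emph{track}. The tracks partition $E(Y)$ into vertical paths. Those of rails and returns are directed away from the root, and those of exits towards it. Each vertex other than $t_1$ \emph{belongs} to the track and the ladder of its parent edge. The top edge of a rail and the top edge of an exit are called \emph{gates}, so each ladder has two gates.

\subsection{Blueprints}\label{sec:blue}

\begin{definition}[blueprint]
A \emph{blueprint} is a digraph $X$ in which $T\subseteq V(X)$ lies in one strong component, together with a map $\varphi:V(X)\to V(G)$ that fixes $T$. Its \emph{cost} is $\sum_{(x,y)\in E(X)}\dist(\varphi(x),\varphi(y))$. Its \emph{width} is the treewidth of $X-T$.
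\end{definition}

The following dynamic program is close to that of Feldmann and Marx~\cite{FMx} for solutions of bounded treewidth.

\begin{lemma}\label{lem:dp}
Given $k\ge2$, one can compute in time $2^{O(p\log p)}n^{O(k\log k)}$ a solution whose weight is at most the cost of every blueprint of width at most $k$.
\end{lemma}
\begin{proof}
A \emph{request} is a set of at most $2(p+k+1)$ ordered pairs of vertices of $G$, involving at most $k+1$ non-terminals. There are $2^{O(p\log p)}n^{O(k\log k)}$ requests. We derive requests by three rules. The empty request costs $0$. The request $\{(x,y)\}$ costs $\dist(x,y)$. Any request contained in the reflexive transitive closure of $R'\cup R''$ can be derived from $R'$ and $R''$ at the sum of their costs.

A derivation of $R$ gives a subgraph of $G$, of no larger weight, that contains a path for each pair of $R$. Cheapest derivations are computed in time polynomial in the number of requests by fixing them in order of increasing cost, as in Dijkstra's algorithm~\cite{Knuth}. We output the subgraph for the cheapest request whose closure contains $T\times T$.

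Let $X$ be a blueprint of width at most $k$. Take a rooted binary tree decomposition of $X-T$ of width at most $k$, and add $T$ to every bag. We may assume that each edge of $X$ is assigned to its own leaf, whose bag contains both ends. Fix an out-tree and an in-tree in $X$ that are rooted at $t_1$ and span $T$.

For a node $s$, consider the pairs $(x,y)$ of distinct vertices of its bag such that one of the two trees has an $x\leadsto y$ path using only edges assigned below $s$, with no inner vertex in the bag. There are at most $2(p+k+1)$ such pairs. Let $R_s$ be their image under $\varphi$.

Such a path splits into maximal subpaths whose edges are assigned below a single child of $s$. The ends of each subpath lie in the bag of that child. Hence $R_s$ can be derived from the requests of the children. By induction, $R_s$ has a derivation costing at most the total cost of the edges assigned below $s$. At the root, the closure of $R_s$ contains $T\times T$.
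\end{proof}

\subsection{From a Planar Solution to a Blueprint}\label{sec:red}

\begin{lemma}[structural lemma]\label{lem:structure}
There is a blueprint of cost at most $(1+27\eps)\,\omega(O)$ and width $O(h)$, where $h$ is given by Theorem~\ref{thm:pages}.
\end{lemma}
\begin{proof}
\textbf{The two-page graph.}
Walk once around the plane tree $Y$, starting at $t_1$. Record a point whenever the walk passes along a side of an edge of $Y$ or crosses an end of a link. These points form the line. The two points of an edge of $Y$ are joined by a bottom chord, and the two points of a link by a top chord. Bottom chords are nested according to the ancestor relation of $Y$. Top chords do not cross because $O$ is plane. Back edges are not represented. We identify chords with the corresponding edges, so a bottom ribbon is a vertical path of $Y$.

Give each $e\in E(Y)$ weight $2\omega(e)$ and each link weight $0$. Then, in each ladder $\Lambda$, add $\omega(R_i)$ to the rail edge leaving $b_i$ for $1\le i<m$, and add $8\omega(\Lambda)$ to the link and to each gate. The total weight is at most $27\omega(O)$.

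Top ribbons have no pins. The pins of a bottom ribbon, read downwards in $Y$, are:
\begin{itemize}
\item its first and last edges;
\item its first gate, if it has one;
\item the top edge of a return that precedes all gates of the ribbon, if there is one.
\end{itemize}
There is at most one edge of the third kind, since a downward path can leave a return only through a gate.

Apply Theorem~\ref{thm:pages}, and call the resulting ribbons \emph{selected}. A ladder is \emph{paid} if its link or one of its gates lies in a selected ribbon. A \emph{slit} is a maximal subpath of non-pins in a selected bottom ribbon. Every vertex of a slit has its parent edge in the same ribbon. It follows that slits are vertex-disjoint and avoid $t_1$.

An inner vertex $y$ of a slit is a \emph{turn} if the two slit edges at $y$ lie in different tracks. The lower edge is then the top edge of a track and is not a pin, so the ribbon contains a gate above $y$. It therefore contains the nearest gate above $y$, which is a gate of the ladder of $y$. Consequently only paid ladders contain turns. Each gate lies in at most one selected ribbon, so a ladder has at most two turns on its rail and returns, and at most one on its exit.

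\medskip\noindent\textbf{The blueprint.}
Cut $Y$ open along every slit. That is, replace the slit by a left and a right copy that share only their ends, and attach every other tree edge at an inner vertex to the copy on its own side. Edges keep their directions. Call the result $Y^*$. Each vertex of $Y$ has one or two copies in $Y^*$, and every copy of a non-root vertex is incident with a copy of its parent edge.

We obtain $X$ from $Y^*$ as follows. The map $\varphi$ sends each copy to its original in $G$.
\begin{enumerate}
\item Add the terminals as new vertices, each joined to its copies in both directions.
\item Add every link that is not in a selected ribbon, attached to the copies on its own side.
\item For each back edge $(y,a_i)$, choose a copy of $y$ and follow copies of parent edges up to a copy of $a_i$. Add an edge from the first of these copies to the second.
\item Let $\Lambda$ be a paid ladder with terminal $t$. Add edges to $t$ from both copies of each turn on its rail or returns. Add edges from $t$ to both copies of a turn on its exit, and to all copies of the head of its link.
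\item Let $\Lambda$ be an unpaid ladder. Suppose that a slit on its rail contains some of the paths $P[a_l,b_l]$ entirely in its interior, namely those with $i\le l\le j$. Add a \emph{shortcut} from the copy of $a_j$ entered by $R_j$ to the copy of $b_i$ left by $R_{i-1}$. Here $j<m$, because $\Lambda$ has no turns.
\end{enumerate}

\noindent\textbf{Cost.}
One copy of $Y$, together with Steps 1--3, costs at most $\omega(O)$. The second copy of a slit edge $e$ costs at most $\omega(e)$.

Step 4 adds at most eight edges for $\Lambda$. Each costs at most $\omega(\Lambda)$, because inside $\Lambda$ all vertices of the rail and the returns reach $t$, and $t$ reaches all vertices of the exit.

A shortcut costs at most $\sum_{l=i}^{j}\omega(P[a_l,b_l])+\sum_{l=i}^{j-1}\omega(R_l)$. Its slit contains all these subpaths of $P$, and also the rail edges leaving $b_i,\dots,b_{j-1}$.

So all extra costs are covered by the weight of the selected ribbons, which is at most $27\eps\,\omega(O)$.

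\medskip\noindent\textbf{Connectivity.}
We show by induction on the ladders that all copies of their vertices lie in the strong component of $t_1$. Consider a ladder with terminal $t$ and attachment vertices $u,v$, and let $z$ be the head of its link. Following parent edges shows that all copies of rail and return vertices, and hence $t$, are reachable from copies of $u$. It also shows that all copies of exit vertices reach copies of $v$.

Every copy of a vertex that is neither a turn nor the bottom of its track is incident with a copy of the next edge down the track. So from any copy of a rail vertex we can follow the rail to a turn or to a copy of $t$, and then go to $t$. From any copy of a return vertex we get to a turn, or through a back edge to the rail, so we again reach $t$. In the same way, every copy of an exit vertex is reachable from $t$ or from a copy of $z$.

It remains to show that $t$ reaches all copies of $z$. For a paid ladder this holds by Step 4. In an unpaid ladder, $t$, $z$ and the tails of the back edges have one copy each. Start at $t$ and follow $R_{m-1},\dots,R_1$ and then the link, as follows. Suppose that we arrive through $R_j$ at a copy of $a_j$. If some vertex of $P[a_j,b_j]$ has a single copy, then we can reach every copy of $b_j$ and continue with $R_{j-1}$. Otherwise $P[a_j,b_j]$ lies in the interior of a slit. It is the first such subpath of that slit that we meet, so we take the shortcut and continue with $R_{i-1}$. In the end we traverse the link and arrive at $z$.

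\medskip\noindent\textbf{Width.}
Let $\Gamma$ be the two-page graph after the deletions, so its treewidth is at most $h$. Let $X_0$ consist of $Y^*$ and the links of Step 2. Before, between and after the points, the walk around $Y$ is at a corner of some vertex, and this corner belongs to one copy of that vertex. For $y\in V(Y^*)$, let $B_y$ consist of the points next to the corners of $y$, together with both points of every link of $X_0$ at $y$.

Two corners that are separated by an end of a link share a point. Two corners that are separated by a tree edge outside the slits are joined through the chord of that edge. These separations connect all corners of $y$. Indeed, the root meets no slit, an end of a slit meets only one slit edge, and the corners on one side of an inner vertex are consecutive. Hence $B_y$ is connected in $\Gamma$.

Adjacent vertices of $X_0$ have intersecting sets, and each point lies in at most three sets. Replacing each bag of a tree decomposition of $\Gamma$ by the vertices $y$ for which $B_y$ meets the bag shows that $X_0$ has treewidth $O(h)$.

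Only the edges of Steps 3 and 5 remain. The ends of a back edge are joined in $Y^*$ by the path used in Step 3. The ends of a shortcut are joined within the two copies of its slit. Every vertex lies on at most three of these connecting paths. For each such edge, add its two ends to every bag that meets its connecting path. This gives a tree decomposition of $X-T$ of width $O(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:structure} with $\eps/27$, and run the algorithm of Lemma~\ref{lem:dp} with the resulting bound on the width.
\end{proof}

\section{Reducing the Treewidth of Two-Page Graphs}\label{sec:pages}

In this section we prove Theorem~\ref{thm:pages}. Fix a two-page graph. The chords of a ribbon are linearly ordered by nesting, and every consecutive run of them is again a ribbon.

\subsection{Partitions into Intervals}

A \emph{mark} is a position between two consecutive points. It is \emph{under} a chord if it lies between the ends of that chord. All partitions below divide a set of points into intervals, which we call \emph{parts}.

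The \emph{ribbons of a partition} are the ribbons between two of its parts. The \emph{degree} of a part is the number of these ribbons incident with it. The \emph{footprint} of a ribbon in one of its two parts is the smallest real interval containing its ends in that part. We use two facts.

\begin{itemize}
\item[(F1)] \emph{Distinct ribbons of a partition on the same page have disjoint footprints.} Indeed, a chord on that page with an end in a footprint of a ribbon cannot cross the chords of the ribbon. So it either stays within that footprint or belongs to the ribbon.
\item[(F2)] \emph{The parts and ribbons of a partition with $N$ parts form a planar multigraph with degree sum at most $8N$.} Indeed, each page contributes a simple outerplanar graph, and the two are drawn on opposite sides of the line.
\end{itemize}

Splitting a part by a mark divides at most one ribbon on each page, and creates at most two ribbons between the halves. It does not decrease the degree of any other part.

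A part of degree $s\ge4$ has at least $s/2$ footprints on one page. A \emph{balanced split} puts the mark between two of these footprints, dividing them as evenly as possible. Both halves then have degree between $\lfloor s/4\rfloor$ and $s-\lfloor s/4\rfloor+2$. Since no ribbon on that page is divided, the degrees of all other parts rise by at most one in total.

\begin{lemma}\label{lem:degree}
Let $D=404$.
\begin{enumerate}
\item[(a)] Every partition with $N$ parts has a refinement with at most $1.1N$ parts and maximum degree at most $D$.
\item[(b)] There is a sequence $\Pi_0,\Pi_1,\dots$ of partitions of the whole line, all of maximum degree at most $D$, that starts with one part, splits one part at each step, and ends with singletons.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply balanced splits to parts of degree above $400$ until none is left. After $r$ splits, at least $r$ of the current parts were created by a split, and each of these has degree at least $100$. By (F2), $100r\le8(N+r)$, so $r\le N/10$.

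(b) We keep the \emph{excess} $\sum_I\max\{0,\deg(I)-400\}$ at most $4$. If it is positive, apply a balanced split to a part of degree above $400$. Both halves have degree below $400$, so at least one unit of excess disappears and at most one appears. If the excess is zero, split any part with at least two points. Each half has degree at most $402$, and their degrees sum to at most $406$. So they contribute at most $2$ to the excess, and the other parts contribute at most $2$.
\end{proof}

\subsection{A Light Set of Chords that Meets Every Large Wall}

\begin{definition}[wall]
A \emph{$(d,w)$-wall} consists of pairwise disjoint intervals $I_0,\dots,I_d$, called \emph{rows}, and chords $c_{i,j}$ for $i\in[d]$ and $j\in[w]$. Each row $I_i$ is divided into consecutive intervals $I_{i,1},\dots,I_{i,w}$, called \emph{cells}, numbered from left to right or from right to left. The chord $c_{i,j}$ joins $I_{i-1,j}$ to $I_{i,j}$. The chords $c_{i,1},\dots,c_{i,w}$ form \emph{layer} $i$. Each layer lies on one page, and consecutive layers lie on different pages. The index $j$ is the \emph{column}. A \emph{subwall} consists of consecutive rows and consecutive columns.
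\end{definition}

The rows may appear on the line in any order. A partition \emph{resolves} a wall if every row lies within one part and consecutive rows lie in different parts.

\begin{lemma}\label{lem:resolve}
For all $d,w\ge1$ there is $w^*=w\cdot2^{O(d)}$ and a sequence $\Pi'_0,\Pi'_1,\dots$ of successively finer partitions of the line, ending with singletons, such that every $(3d,w^*)$-wall has a $(d,w)$-subwall that is resolved by some $\Pi'_\tau$.
\end{lemma}
\begin{proof}
Take $\Pi_\tau$ from Lemma~\ref{lem:degree}(b), and put $\Pi^0_\tau=\Pi_\tau$. A \emph{$k$-group} at time $\tau$ is a ribbon of $\Pi^k_\tau$ whose chords join different parts of $\Pi_\tau$. Obtain $\Pi^{k+1}_\tau$ from $\Pi^k_\tau$ by adding a mark immediately before and after each footprint of each $k$-group. Put $\Pi'_\tau=\Pi^d_\tau$. These partitions have three properties.

\begin{enumerate}
\item[(i)] \emph{$\Pi^k_{\tau+1}$ refines $\Pi^k_\tau$.} Suppose that this holds for $k$. Then each $k$-group at time $\tau$ is a union of $k$-groups at time $\tau+1$. The extreme points of its footprints remain extreme in the smaller groups, so the statement holds for $k+1$.
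\item[(ii)] \emph{Each part of $\Pi_\tau$ contains at most $(4D+1)^k$ marks of $\Pi^k_\tau$.} Indeed, if each part contains at most $a$ marks, then each ribbon of $\Pi_\tau$ splits into at most $2a+1$ groups. The next bound is thus $a+2D(2a+1)$, and we start from $a=0$.
\item[(iii)] \emph{Take two chords on the same page, each joining different parts of $\Pi_\tau$. If they have ends in a common part of $\Pi^{k+1}_\tau$, then their other ends lie in a common part of $\Pi^k_\tau$.} Indeed, by (F1) and the choice of the new marks, they belong to the same $k$-group.
\end{enumerate}

Consider a $(3d,w^*)$-wall. Let $\tau$ be the first time at which no part of $\Pi_\tau$ contains a whole row. Then every part of $\Pi_\tau$ meets at most two rows. Only one mark was added at time $\tau$, so some row has at least $(w^*-1)/2$ consecutive cells inside one part.

Suppose that $x$ consecutive cells of a row lie inside one part. The wall chords from these cells to a neighbouring row end in at most $D+1$ parts. So for at least $x/(D+1)-2$ consecutive columns among these $x$, the cells of the neighbouring row also lie inside one part. Repeat this for all rows. Then use (ii) to pass to a block of columns whose cells are not separated, within any row, by a mark of $\Pi'_\tau$. For a suitable $w^*=w\cdot2^{O(d)}$ this leaves $w$ columns. From now on rows are restricted to these columns, so each lies in one part of $\Pi'_\tau$.

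If the subwall with layers $d+1,\dots,2d$ is resolved by $\Pi'_\tau$, we are done. Otherwise rows $i-1$ and $i$ lie in a common part of $\Pi^d_\tau$ for some $d<i\le2d$. We claim that for $s=0,\dots,d-1$, rows $i-1-s$ and $i+s$ lie in a common part of $\Pi^{d-s}_\tau$.

Assume the claim for $s$. The part of $\Pi_\tau$ containing these two rows meets no third row. Hence layers $i-1-s$ and $i+1+s$ both join different parts of $\Pi_\tau$. They lie on the same page, so (iii) gives the claim for $s+1$.

Along the way we have shown that each of the layers $i+1,\dots,i+d$ joins different parts of $\Pi_\tau$. These layers form a subwall resolved by $\Pi'_\tau$.
\end{proof}

The next proof samples runs of chords independently, and repairs each failure at the youngest chord involved. This way of limiting the number of failures charged to one element is in the spirit of Varadarajan's quasi-uniform sampling~\cite{Var}.

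\begin{lemma}\label{lem:walls}
Let $0<\delta\le1/2$, $m=\lceil\delta^{-1}\ln(2/\delta)\rceil$ and $\ell=2^m$. There is $w^*=2^{O(\ell)}$ and a set $F$ of chords with $\lambda(F)\le2\delta W$ that contains a chord of every $(9\ell,w^*)$-wall.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:resolve} with $d=3\ell$ and $w=20\ell^3$. A chord is \emph{present} at time $\tau$ if its ends lie in different parts of $\Pi'_\tau$. It is \emph{born} at the first such time. All chords in a ribbon of $\Pi'_\tau$ have the same birth time. A \emph{batch} is a ribbon of some $\Pi'_\tau$ whose chords are born at time $\tau$. The batches partition the chords.

\medskip\noindent\textbf{Orbits and segments.}
Let $e$ be born at time $\sigma$, and start at one of its ends. Move right to the nearest end of a chord that lies on the other page and is present at time $\sigma$. Jump to the other end of that chord. Repeat this $\ell$ times, always changing page, and stop early if there is no such end. The sequence of chords used is an \emph{orbit} of $e$. Each chord has two orbits.

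Scan each batch from its outermost chord inwards. Divide it greedily into maximal runs, called \emph{segments}, such that no segment contains two distinct chords of which one lies on an orbit of the other.

Choose each segment independently with probability $\delta$. Let $F$ contain the chords of the chosen segments. Also add a chord $e$ to $F$ if one of its orbits meets at least $m$ distinct segments and none of the first $m$ of them is chosen. Orbits and segments do not depend on the random choices. So each chord lies in $F$ with probability at most $\delta+2(1-\delta)^m\le2\delta$. Fix an outcome with $\lambda(F)\le2\delta W$.

By Lemma~\ref{lem:resolve}, it suffices to show that $F$ meets every $(3\ell,w)$-wall that is resolved by some $\Pi'_\tau$. Fix such a wall. Each of its layers lies in one batch.

\medskip\noindent\textbf{Orbits follow the wall.}
Consider an orbit that is taken at a time $\sigma\le\tau$. Suppose that it stands at a point of $I_{i,j}$ with $1<j<w$, and is about to use the page of layer $i+1$. By (F1), every chord on this page that is present at time $\tau$ and has an end in $I_i$ between the ends of $c_{i+1,1}$ and $c_{i+1,w}$ lies in the batch of layer $i+1$. This leaves two cases.
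\begin{itemize}
\item[(O1)] Layer $i+1$ is present at time $\sigma$. Then the next chord of the orbit is nested between $c_{i+1,j-1}$ and $c_{i+1,j+1}$, inclusive. The orbit moves to row $i+1$, and its column changes by at most one.
\item[(O2)] Layer $i+1$ is not present at time $\sigma$. Then the next step is the same for all starting points in $I_{i,2}\cup\dots\cup I_{i,w-1}$.
\end{itemize}
The same holds for orbits that move towards rows of smaller index.

\medskip\noindent\textbf{A layer meets few segments.}
Let $\ell<i\le2\ell$. Let $K_i$ be the set of chords nested between $c_{i,\ell+2}$ and $c_{i,w-\ell-1}$, inclusive. They all have the same birth time. Consider their orbits in one of the two directions. While (O1) applies, the orbits pass through other pairs of rows and so avoid $K_i$. If (O2) ever applies, then it first applies at the same step for all of these orbits, and they coincide from then on. Hence at most $2\ell$ chords of $K_i$ lie on orbits of chords of $K_i$.

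Take a segment that meets $K_i$ and is neither the first nor the last to do so. This segment and the chord following it lie in $K_i$. By maximality, together they contain one of the $2\ell$ chords just counted. So $K_i$ meets at most $4\ell+2$ segments.

Since $w=20\ell^3$, there are $2\ell+1$ consecutive columns between $\ell+2$ and $w-\ell-1$ on which each layer $i\in\{\ell+1,\dots,2\ell\}$ lies in a single segment $S_i$. Let $j$ be the middle one of these columns.

\medskip\noindent\textbf{An orbit meets many segments.}
Consider any run of consecutive layers among these $\ell$, and let $i$ be a layer of the run that is born last. By (O1), the two orbits of $c_{i,j}$ begin by passing through the other layers $i'$ of the run in order, and in layer $i'$ they use a chord of $S_{i'}$ different from $c_{i,j}$. By the definition of segments, $S_{i'}\ne S_i$ for all these $i'$.

A run of $2^k$ layers has at least $2^{k-1}$ layers on one side of $i$. By induction on $k$, it therefore has at least $k+1$ distinct segments.

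Now let $i$ be born last among all $\ell=2^m$ layers. One orbit of $c_{i,j}$ begins by passing through $2^{m-1}$ of them. So it meets at least $m$ distinct segments, and the first $m$ are of the form $S_{i'}$. If one of these is chosen, then $c_{i',j}\in F$. Otherwise $c_{i,j}\in F$.
\end{proof}

\subsection{Separators in the Absence of Walls}

Fix a set $F$ of chords that meets every $(d,w)$-wall. Let $\Pi$ be a partition of a set $U$ of points. A chord with both ends in $U$ is \emph{fresh} if its ends lie in the same part, and \emph{old} otherwise.

\begin{lemma}\label{lem:sep}
There is $\kappa=w\cdot2^{O(d)}$ with the following property. If $\Pi$ has $N$ parts and maximum degree at most $D$, then one can add at most $\kappa\sqrt N$ marks and divide the resulting parts between two sets $U_1,U_2$ so that:
\begin{enumerate}
\item[(a)] each of $U_1,U_2$ receives at most $2N/3+\kappa\sqrt N$ parts;
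\item[(b)] the chords between $U_1$ and $U_2$ form at most $\kappa\sqrt N$ disjoint ribbons;
\item[(c)] at most $\kappa\sqrt N$ of these chords are old in $\Pi$ and outside $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the Lipton--Tarjan theorem to the graph in (F2), obtaining $A,B,C$. View the parts as real intervals. Let $V_1$ be the union of the parts in $A\cup C$, and $V_2$ the union of those in $B$. We will enlarge $V_1$ by following old chords out of it.

For each ribbon of $\Pi$, fix an order-reversing homeomorphism between its two footprints that maps one end of each of its chords to the other. By (F1), these maps and their inverses form one partial involution of the real line for each page.

Suppose that one of the two involutions maps $x_0\in V_1$ to $x_1\in V_2$. Continue by applying the involutions alternately, as long as the next point is defined and lies in $V_2$, for at most $2d$ steps in total. Call $x_0,x_1,\dots$ a \emph{trail}, and call the sequence of ribbons it uses its \emph{itinerary}. Every trail starts in a part of $C$, so there are $2^{O(d)}\sqrt N$ itineraries. The starting points of the trails whose itinerary begins with a given sequence form an interval. So the starting points for one exact itinerary form at most $D+1$ intervals.

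Fix an itinerary of full length $2d$. Let $J_i$ be the interval formed by the points $x_i$ of its trails. We claim that $J_0,\dots,J_d$ are pairwise disjoint. This is clear for $J_0$. Suppose that $x_i=x'_{k}$ for two such trails, where $1\le i<k\le d$. If steps $i$ and $k$ use the same page, then going backwards on both trails gives $x_0=x'_{k-i}\in V_2$. If they use different pages, then the first trail continues along the reverse of the second, which gives $x_{i+k}=x'_0\in V_1$. Both conclusions are impossible.

Say that $x_0\in J_0$ is \emph{hit at step} $i\in[d]$ if step $i$ of its trail goes from one end to the other of a chord outside $F$. Scan $J_0$ from the left, and close a block as soon as it contains a hit at every step. If $w$ blocks were closed, the points in their images in $J_0,\dots,J_d$ would be the cells of a $(d,w)$-wall that avoids $F$. So fewer than $w$ blocks are closed.

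Call the last points of the closed blocks \emph{exceptional}. Removing them divides $J_0$ into at most $w$ intervals. Each of these has a step $i$ at which none of its points is hit. Truncate its trails to $x_0,\dots,x_{i-1}$. Truncate the trail of an exceptional point to $x_0$. Do this for every itinerary of full length, and leave shorter trails unchanged.

Let $U_1$ consist of the points of $U$ that lie in $V_1$ or on one of the resulting trails, and let $U_2=U\setminus U_1$. The trails cover a union of $w2^{O(d)}\sqrt N$ real intervals. So that many marks separate $U_1$ from $U_2$, and (a) follows.

Every chord between $U_1$ and $U_2$ has both ends in parts at distance at most $2d+1$ from $C$. After the new marks are added, these parts form $w2^{O(d)}\sqrt N$ intervals. Applying (F2) to them gives (b).

For (c), let $xy\notin F$ be an old chord with $x\in U_1$ and $y\in U_2$. Suppose that $x\in V_2$. Then $x=x_s$ on one of the resulting trails, with $1\le s<2d$. If $xy$ lies on the page of step $s$, then $y=x_{s-1}\in U_1$, which is false. So $xy$ is step $s+1$, and the trail was truncated just before a step at which it is hit. This is also false. Hence $x\in V_1$, and $xy$ is the first step of a trail that is hit at step $1$ but was truncated to $x_0$. Thus $x$ is exceptional, and there are only $w2^{O(d)}\sqrt N$ such points.
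\end{proof}

\subsection{Proof of Theorem~\ref{thm:pages}}

Take $F$ from Lemma~\ref{lem:walls} with $\delta=\eps/4$, so that $\lambda(F)\le\eps W/2$. Take $\kappa=2^{O(\ell)}$ from Lemma~\ref{lem:sep}, for $(9\ell,w^*)$-walls. Let $H=\Theta(\kappa^2/\eps^2)$ be a sufficiently large multiple of $10$.

We split the points recursively. When the ends of a chord are separated, we decide whether to keep or delete it. Each set $U$ in the recursion carries a partition with two properties:
\begin{itemize}
\item it has at most $H$ parts;
\item for every kept chord with exactly one end in $U$, that end is a singleton part.
\end{itemize}
We begin with the whole line as a single part. If $|U|\le1.1H$, then $U$ is a leaf of the recursion and all chords inside it are kept. Otherwise we do the following.

\begin{enumerate}
\item Add marks one at a time until there are $1.1H$ parts. Always choose a mark that is under the largest total weight of fresh chords. Let $\theta$ be this weight for the last mark. Then chords of total weight at least $\theta H/10$ have become old, and any further mark is under fresh chords of weight at most $\theta$.
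\item Apply Lemma~\ref{lem:degree}(a). The number $N$ of parts now satisfies $1.1H\le N\le1.21H$.
\item Apply Lemma~\ref{lem:sep} to obtain $U_1$ and $U_2$. Keep the chords counted in (c). Removing them from the ribbons in (b) leaves at most $2\kappa\sqrt N$ ribbons. Select these ribbons, keep their pins, and delete their other chords.
\item Make both ends of every chord kept in Step 3 into singleton parts, and recurse on $U_1$ and $U_2$.
\end{enumerate}

Each of $U_1,U_2$ has at most $2N/3+O(\kappa\sqrt N)\le H$ parts. Since $N>H$, both are nonempty. So the two properties are preserved and the recursion terminates. The selected ribbons are disjoint, because the ends of a chord are separated at most once.

\medskip\noindent\textbf{Weight.}
A chord in a ribbon selected in Step 3 either lies in $F$, or was fresh after Step 2 and has one of the marks of Lemma~\ref{lem:sep} under it. Chords of the second kind weigh at most
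\[
\kappa\sqrt N\,\theta\;\le\;\frac{\eps}{2}\cdot\frac{\theta H}{10}.
\]
This is at most an $\eps/2$ fraction of the weight that became old in Step 1. Partitions are only refined, so each chord becomes old at most once in the entire recursion. The selected ribbons therefore weigh at most $\lambda(F)+\eps W/2\le\eps W$.

\medskip\noindent\textbf{Treewidth.}
In the final graph, at most $2H$ edges of the line and at most $H$ chords leave any set $U$ of the recursion. Give an inner node of the recursion tree the bag consisting of the ends of all edges that leave its set or the set of one of its children. Give a leaf its own points and the ends of the edges leaving them.

Every edge has both ends in some leaf bag. The bags containing a point $x$ are those on the tree paths from the leaf of $x$ to the leaves of its neighbours, so they are connected. This is a tree decomposition with bags of size at most $18H=2^{2^{O(\eps^{-1}\log\eps^{-1})}}$. \qed

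\section{Conclusions}

We have shown that SCSS has a parameterized approximation scheme whenever the optimum is planar. The reason is structural: at an extra cost of an $\eps$ fraction, a planar solution unfolds into a digraph whose treewidth, apart from the terminals, depends only on $\eps$.

Several questions remain. Our exponent $g(\eps)$ is doubly exponential, and we do not know whether it can be made polynomial in $1/\eps$. When the input itself is planar, an exponent independent of $\eps$ is not ruled out. Our running time is polynomial only for $p=O(\log n/\log\log n)$, so a polynomial-time approximation scheme for planar SCSS is still open. Finally, it would be interesting to extend the scheme to solutions that exclude a fixed minor, and to demands as in~\cite{CEHKKS}.

\end{document}
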